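\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\PConf}{\operatorname{PConf}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\T}{\mathcal{T}}

\title{A short proof of the section theorem for configuration spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $n$ distinct ordered points on a surface $S$, can a further point be chosen continuously, and in what ways? We give a short proof of L.~Chen's answer, which says the following.

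1. On the plane with $n>3$, every choice is homotopic to one made at infinity or next to one of the given points.

2. On the sphere, no choice exists for $n=2$, and for $n>4$ every choice is homotopic to one made next to one of the given points.

3. On a closed surface of genus $g>1$, no choice exists for $n>1$.

The plane and the sphere are treated by a single argument, which uses actions on trees and a count of winding numbers in place of Nielsen--Thurston theory. The third statement is deduced from the Lefschetz fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ distinct labelled points move about on a surface $S$. Can a new point follow them continuously and never collide with them? Let $\PConf_n(S)\subset S^n$ be the space of $n$-tuples of distinct points. A rule for the new point is a continuous section of the Fadell--Neuwirth bundle \cite{FN}
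\[
f_n(S):\PConf_{n+1}(S)\to\PConf_n(S),\qquad (x_0,x_1,\dots,x_n)\mapsto(x_1,\dots,x_n).
\]

Two kinds of rule are well known. On the plane one can put $x_0$ far away, as in McDuff's work on homological stability \cite{McD}. Given a continuously varying direction at $x_k$, one can put $x_0$ next to $x_k$; see \cite{FN,BCWW}. We recall the definitions in Section~\ref{sec:constr}. Write $S_g$ for the closed orientable surface of genus $g$. The purpose of this paper is to give a simpler proof of the following theorem of Chen \cite[Theorem 1.1]{Chen}.

\begin{thm}[\bf Chen's classification of sections]\label{main}
\leavevmode

(1) For $n>3$, each section of $f_n(\R^2)$ adds a point at infinity or adds a point near some $x_k$.

(2) The bundle $f_2(S^2)$ has no section. For $n>4$, each section of $f_n(S^2)$ adds a point near some $x_k$.

(3) For $g>1$ and $n>1$, the bundle $f_n(S_g)$ has no section.
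\end{thm}

Chen proves (1) by determining the image of each Dehn twist under a splitting of pure braid groups. She uses the Nielsen--Thurston classification, canonical reduction systems and McCarthy's theorem on centralizers. She then matches these images with one another in a long case analysis, based on a characterization of the lantern relation, and deduces (2) from (1). We know of no other proof of these two classifications. The related results of \cite{CS,DHMS} concern unordered configurations and also rest on Nielsen--Thurston theory.

From \cite{Chen} we keep the plan of studying the images of twists about curves that surround two points. The new step is a count of winding numbers (Lemma~\ref{count}), which produces one twist whose image fixes exactly one cusp of the universal cover of the fiber. Commutation and one lantern relation then show that every generator fixes this cusp, so the case analysis disappears. The argument needs only coarse information about the images of twists, and we read this off from the tree dual to a curve. Studying mapping classes through their lifts goes back to Nielsen \cite{Nielsen}, and these trees were used for the Birman exact sequence by Kent, Leininger and Schleimer \cite{KLS}.

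Part (3) is originally due to Gon\c{c}alves and Guaschi \cite{GG}, whose proof works with presentations of surface braid groups. Chen's proof combines a computation with the diagonal class and her classification \cite{Chen2} of homomorphisms from surface braid groups to surface groups. Our proof is also cohomological, but it needs neither presentations nor that classification.

\para{The structure of the paper}
\begin{itemize}
\item Section 2 defines the standard sections and collects the background on lifts of Dehn twists.
\item Section 3 derives both classifications in genus zero from one algebraic statement, Theorem~\ref{alg}.
\item Section 4 proves Theorem~\ref{alg}.
\item Sections 5 and 6 prove the two nonexistence statements.
\item Section 7 poses a question.
\end{itemize}

\section{The constructions and background on lifts of Dehn twists}

\subsection{The standard sections}\label{sec:constr}
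Let $S$ be $\R^2$ or $S^2$ with its usual metric, and let $n\ge2$. Define $E_k\subset\PConf_{n+1}(S)$, for $1\le k\le n$, by the equation
\[
d(x_0,x_k)=\tfrac12\min_{1\le i<j\le n}d(x_i,x_j).
\]
For $S=\R^2=S^2-\{\infty\}$, also define $E_\infty$ by $d(x_0,\infty)=\frac12\min_{1\le i\le n}d(x_i,\infty)$, this time in the spherical metric. Each of these spaces is a circle bundle over $\PConf_n(S)$. Its fiber is a circle around one puncture of the fiber of $f_n(S)$.

\begin{defn}[\bf Adding a point]
A section of $f_n(S)$ \emph{adds a point near $x_k$} if it is homotopic through sections to a section of $E_k$. It \emph{adds a point at infinity} if it is homotopic through sections to a section of $E_\infty$.
\end{defn}

The sections of $E_k$ and $E_\infty$ are exactly the families $\mathrm{Add}_{n,k}$ and $\mathrm{Add}_{n,\infty}$ of \cite{Chen}. We compare sections by means of the following standard fact.

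\begin{prop}[\bf Sections and splittings]\label{obstr}
Let $Y\to E\to X$ be a fiber bundle over a connected CW complex. Suppose that $Y$ is connected and aspherical and that $\pi_1Y\to\pi_1E$ is injective. Then every splitting of $\pi_1E\to\pi_1X$ is induced by a section. Two sections are homotopic through sections if their splittings are conjugate by an element of $\pi_1Y$.
\end{prop}

\begin{proof}
Realize the splitting over the $1$-skeleton. The obstruction over a $2$-cell is a loop in $Y$ that is trivial in $\pi_1E$, hence in $\pi_1Y$. There are no higher obstructions because $Y$ is aspherical. For the second statement, argue in the same way over $X\times[0,1]$, using the conjugating element over the base point.
\end{proof}

\subsection{Background}
Let $\Sigma=\HH/\pi$ be a sphere with $N\ge5$ punctures, with a complete hyperbolic metric of finite area. Let $G=\PMod(\Sigma)$ be its pure mapping class group. A \emph{curve} is a simple closed geodesic; other essential simple loops are replaced by their geodesic representatives. We write $T_a$ for the Dehn twist about a curve $a$, and we call the two components of $\Sigma-a$ its \emph{sides}. The group $H_1(\Sigma;\Z)$ is generated by the loops around the punctures, with the single relation that their sum is zero. So it is torsion-free, $G$ acts trivially on it, and all curves and parabolic elements have nonzero classes.

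\para{Braids}
We can write $\Sigma=\R^2-\{x_1,\dots,x_{N-1}\}$, with any chosen puncture at $\infty$, where the $x_i$ are the vertices of a convex polygon in cyclic order. Let $D$ be a large disk containing the polygon. The pure braid group $PB_{N-1}$ is the pure mapping class group of $D\cap\Sigma$ relative to $\partial D$. It maps onto $G$, and the kernel is generated by the twist $z$ about $\partial D$, which is central. Let $a_{ij}$ be the curve surrounding the segment $x_ix_j$, and let $A_{ij}=A_{ji}$ be the twist about it. We use three classical facts; see \cite[Chapters 5 and 9]{FM} and \cite{MM}.
\begin{itemize}
\item[(B1)] The $A_{ij}$ generate $PB_{N-1}$.
\item[(B2)] In the abelianization of $PB_{N-1}$, the twist about a simple loop enclosing $\{x_i:i\in I\}$ equals the sum of the $A_{ij}$ with $i<j$ in $I$.
\item[(B3)] (Lantern relation.) The twist about the curve surrounding the triangle $x_ix_jx_k$ is the product of $A_{ij}$, $A_{ik}$ and $A_{jk}$ in a suitable order, and it commutes with each of them.
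\end{itemize}

\para{Trees}
We use two facts about automorphisms of a tree that invert no edge; see \cite[I.6.4 and I.6.5]{Serre}.
\begin{itemize}
\item[(T1)] If $\alpha$ fixes no vertex, then it translates along a unique bi-infinite path, its \emph{axis}. Any $\beta$ that commutes with $\alpha$ therefore acts on the axis by a translation, so some $\beta^p\alpha^q$ with $p\ne0$ fixes the axis pointwise.
\item[(T2)] If each of three automorphisms fixes a vertex and their product is trivial, then they fix a common vertex.
\end{itemize}

\para{Lifts}
A \emph{lift} of $\varphi\in G$ is an automorphism of $\pi$ in the outer class of $\varphi$. Equivalently, it is induced by lifting a representative of $\varphi$ to $\HH$. We identify $\pi$ with the group of lifts of the identity, that is, with its inner automorphisms. A \emph{cusp} is a parabolic fixed point of $\pi$. Lifts permute the stabilizers of the cusps, and hence the cusps.

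Fix a curve $a$. Its preimage in $\HH$ consists of disjoint geodesics, which we call \emph{lines}, and these cut $\HH$ into convex \emph{regions}. The regions and the lines are the vertices and the edges of a tree $\T_a$. Adjacent regions lie over different sides of $a$, and each cusp belongs to exactly one region. The stabilizer $\pi_R$ of a region $R$ is the fundamental group of the side below it. It is a free product of cusp stabilizers, one for each puncture on that side. A lift of a mapping class that preserves $a$ acts on $\T_a$, compatibly with its action on stabilizers and cusps. It inverts no edge, since it preserves each side of $a$.

Call $w\in\pi_R$ \emph{peripheral} if it fixes a line or a cusp of $R$. A nontrivial peripheral element has nonzero homology class. A nonperipheral element is hyperbolic, and its closed geodesic lies in the side below $R$.

Let $\tau$ be a lift of a product of twists about curves that miss the side below $R$; the curve $a$ is allowed. Then $\tau$ acts on $\pi_R$ as conjugation by an element
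\[
w_R(\tau)\in\pi,
\]
which is unique because $\pi_R$ has trivial centralizer. Thus $\tau$ moves $R$, its lines and its cusps as $w_R(\tau)$ does. In particular $\tau$ preserves $R$ if and only if $w_R(\tau)\in\pi_R$.

\begin{lem}[\bf Fixed points of a lifted twist]\label{fix}
Let $\tau$ be a lift of $T_a^k$, where $k\neq0$.

(1) No bi-infinite path in $\T_a$ is fixed pointwise by $\tau$.

(2) If $\tau$ fixes more than one cusp, then its fixed cusps are exactly the cusps of one region $R$, and $w_R(\tau)=1$.
\end{lem}

\begin{proof}
A nontrivial element of $\pi$ fixes at most one object among all lines and cusps. So if $\tau$ fixes two of the lines and cusps of a region $R$, then $w_R(\tau)=1$. On the other hand, let $R$ and $R'$ be adjacent along a line with stabilizer $\langle\gamma\rangle$. By the definition of a Dehn twist, $w_R(\tau)=1$ implies $w_{R'}(\tau)=\gamma^{\pm k}\ne1$. These two remarks prove (1).

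If $\tau$ fixes two cusps, then it fixes the path in $\T_a$ between their regions. By the first remark, $w_R(\tau)=1$ for each vertex $R$ of this path. By the second, the path is a single vertex. This proves (2).
\end{proof}

The next lemma is well known, and it follows quickly from the last one.

\begin{lem}[\bf Twists move closed geodesics]\label{move}
Let $B$ be either $\Sigma$ or a side of a curve, and suppose that $B$ has at least three punctures. Let $w\in\pi$ be a hyperbolic element whose closed geodesic lies in $B$. Then there is a curve $d\subset B$ such that no nonzero power of $T_d$ fixes the conjugacy class of $w$.
\end{lem}

\begin{proof}
As $B$ is not a pair of pants, the curves in $B$ fill it, so one of them, $d$, crosses the geodesic of $w$ transversally. Then $w$ translates along an axis in $\T_d$. If $T_d^k$ fixes the conjugacy class of $w$ and $k\ne0$, then some lift $\tau$ of $T_d^k$ commutes with $w$. By (T1), some $\tau^pw^q$ with $p\neq0$ fixes the axis pointwise. This is a lift of $T_d^{kp}$, contrary to Lemma~\ref{fix}(1).
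\end{proof}

\section{An algebraic statement and how it gives the classifications in genus zero}

The following statement plays the role of \cite[Theorem 3.1]{Chen}. It covers the plane and the sphere together.

\begin{thm}[\bf A fixed cusp]\label{alg}
Let $N\ge5$, and let $\Gamma\to G$ be a surjective homomorphism with central kernel. Let $s:\Gamma\to\Aut(\pi)$ be a homomorphism that sends each element to a lift of its image in $G$. Then $s(\Gamma)$ fixes a cusp.
\end{thm}

\begin{proof}[\bf\boldmath Proof of Theorem \ref{main}(1), and of (2) for $n>4$, assuming Theorem \ref{alg}]
Put $E=\PConf_{n+1}(S)$ and $\Gamma=\pi_1\PConf_n(S)$. The fiber $\Sigma$ of $f_n(S)$ is a sphere with $N$ punctures, where $N=n+1$ for the plane and $N=n$ for the sphere. In both cases $N\geq5$. The monodromy $\Gamma\to G$ is onto and has central kernel: the kernel is $\langle z\rangle$ for the plane and has order two for the sphere \cite[Chapter 9]{FM}.

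Let $\sigma$ be a section. It gives a split exact sequence
\[
1\to\pi\to\pi_1E\to\Gamma\to1.
\]
Conjugation by $\sigma_*(\Gamma)$ on $\pi$ is a homomorphism $s$ as in Theorem~\ref{alg}, so it fixes a cusp. This cusp lies over a puncture, with label $k\in\{1,\dots,n\}$ or, for the plane, possibly $k=\infty$.

Take the base point in $E_k$, and let $Z\subset\pi$ be the fundamental group of the fiber of $E_k$. It is the stabilizer of a cusp over the same puncture. All such cusps are equivalent under $\pi$, so after conjugating $\sigma_*$ by an element of $\pi$ we may assume that $\sigma_*(\Gamma)$ normalizes $Z$.

The group $\pi_1E_k$ is an extension of $\Gamma$ by $Z$, so it embeds in $\pi_1E$ and normalizes $Z$. Since $Z$ is its own normalizer in $\pi$, the group $\pi_1E_k$ is the whole normalizer of $Z$ in $\pi_1E$. Hence $\sigma_*$ is a splitting of $\pi_1E_k\to\Gamma$. By Proposition~\ref{obstr} for $E_k$, it is induced by a section of $E_k$. By Proposition~\ref{obstr} for $E$, that section is homotopic to $\sigma$.
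\end{proof}

\section{The proof of Theorem \ref{alg}}

We first reduce to $\Gamma=G$. We then find a twist whose image under $s$ fixes exactly one cusp, and finally we show that the generators of $G$ fix that cusp.

\subsection{Step 1: removing the center}
Let $\zeta$ lie in the kernel of $\Gamma\to G$. Then $s(\zeta)$ is an element $w\in\pi$, and $s(\Gamma)$ fixes $w$ because $\zeta$ is central. In particular every Dehn twist fixes the conjugacy class of $w$. If $w\ne1$, then $w$ is parabolic by Lemma~\ref{move}, and $s(\Gamma)$ fixes its cusp.

We may therefore assume that $s$ is trivial on the kernel. From now on $\Gamma=G$.

\subsection{Step 2: the lift of a basic twist}
Following \cite{Chen}, call a curve \emph{basic} if one of its sides has exactly two punctures. We call this its \emph{small side}. The other side, the \emph{large side}, has $N-2\ge3$ punctures. The next lemma is a weak form of \cite[Lemma 4.2]{Chen}.

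\begin{lem}[\bf The lift of a basic twist]\label{basic}
Let $a$ be a basic curve with large side $B$, and let $\tau=s(T_a)$.

(1) Some region of $a$ is preserved by $\tau$.

(2) If $\tau$ preserves a region $R$ over $B$, then $w_R(\tau)$ is peripheral in $\pi_R$.
\end{lem}

\begin{proof}
For every curve $d\subset B$, the lift $s(T_d)$ acts on $\T_a$ and commutes with $\tau$.

(1) Otherwise $\tau$ has an axis in $\T_a$. Take a region $R$ over $B$ on this axis. Let $\gamma,\gamma'\in\pi_R$ generate the stabilizers of the two edges of the axis at $R$, and put $w=[\gamma,\gamma']$. This element is nontrivial and null-homologous, so it is not peripheral. Choose $d\subset B$ for $w$ as in Lemma~\ref{move}. By (T1), some $s(T_d^pT_a^q)$ with $p\ne0$ fixes the axis pointwise. It preserves $\langle\gamma\rangle$ and $\langle\gamma'\rangle$ and acts trivially on homology, so it fixes $\gamma$, $\gamma'$ and $w$. Since $T_a$ fixes the conjugacy class of $w\in\pi_R$, so does $T_d^p$. This contradicts the choice of $d$.

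(2) Suppose that $w=w_R(\tau)$ is not peripheral. Then $\tau$ fixes no edge at $R$, so $R$ is its only fixed vertex. Hence $s(T_d)$ preserves $R$ for every $d\subset B$. Now $\tau=s(T_d)\,\tau\,s(T_d)^{-1}$ acts on $\pi_R$ as conjugation by $s(T_d)(w)$, so $s(T_d)(w)=w$. This contradicts Lemma~\ref{move}.
\end{proof}

\subsection{Step 3: counting winding numbers}

\begin{lem}[\bf Not every twist preserves a small side]\label{count}
There is a basic curve $a$ such that $s(T_a)$ preserves no region over the small side of $a$.
\end{lem}

\begin{proof}
Suppose not. Put $n=N-1$, write $\Sigma=\R^2-\{x_1,\dots,x_n\}$, and regard $s$ as a homomorphism on $PB_n$ with $s(z)=1$. Let $s_0:PB_n\to\Aut(\pi)$ be the Artin action, that is, the action on $\pi_1(D\cap\Sigma)$ with base point on $\partial D$. For $\beta\in PB_n$, let
\[
\ell(\beta)=(\ell_1(\beta),\dots,\ell_n(\beta))\in H_1(\Sigma;\Z)=\Z^n
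\]
be the homology class of $s(\beta)s_0(\beta)^{-1}\in\pi$, in the basis of loops around the $x_i$. Geometrically, $\ell_i$ is the winding number of the new point around $x_i$. Lifts act trivially on homology, so $\ell$ is a homomorphism. As $s_0(z)$ is conjugation by the boundary loop or its inverse,
\[
\ell(z)=(\varepsilon,\dots,\varepsilon),\qquad\varepsilon=\pm1.
\]

We claim that for a basic curve $a$, the class $\ell(T_a)$ is carried by the small side of $a$. Indeed, $s_0(T_a)$ acts trivially on the stabilizer of a region over the side containing $\infty$, so it preserves that region and all its neighbors. In particular it preserves a region $R$ over the small side. By assumption $s(T_a)$ preserves $uR$ for some $u\in\pi$. Then $u^{-1}s(T_a)\,u\,s_0(T_a)^{-1}$ is an element of $\pi$ that preserves $R$, and its homology class is $\ell(T_a)$. This proves the claim.

Apply the claim to $a_{jk}$, and to a curve $b_k$ that encloses all the $x_i$ except $x_k$. The small side of $b_k$ has the punctures $x_k$ and $\infty$. We obtain
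\[
\ell_i(A_{jk})=0\ \text{ for } i\notin\{j,k\},\qquad\qquad \ell_i(T_{b_k})\ \text{ is the same for all } i\ne k.
\]
By (B2), in the abelianization of $PB_n$ we have
\[
z=T_{b_k}+\sum_{j\ne k}A_{jk}\qquad\text{and}\qquad z=\sum_{j<k}A_{jk}.
\]
The first relation gives $\ell_i(A_{ik})=\varepsilon-\ell_i(T_{b_k})$ for $i\ne k$. This is an integer $m_k$ that does not depend on $i$. The second relation gives $\varepsilon=\sum_{k\ne i}m_k$ for every $i$. So the $m_k$ are all equal, and $(n-1)m_1=\pm1$. This is impossible because $n\geq4$.
\end{proof}

\subsection{Step 4: finishing the proof}
Take $a$ as in Lemma~\ref{count}. By Lemma~\ref{basic}, the lift $s(T_a)$ preserves a region over the large side and acts on it by a peripheral element. This element fixes no line of the region, since otherwise $s(T_a)$ would preserve a neighboring region over the small side. So it is parabolic. By Lemma~\ref{fix}(2), its cusp $\xi$ is the \emph{only} cusp fixed by $s(T_a)$. Every lift that commutes with $s(T_a)$ therefore fixes $\xi$.

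The cusp $\xi$ lies over a puncture on the large side of $a$. Choose the planar model of $\Sigma$ anew, so that this puncture is $\infty$ and $a=a_{12}$. By (B1), it suffices to show that each $s(A_{ij})$ fixes $\xi$. If $i,j\ge3$, this holds because $A_{ij}$ commutes with $A_{12}$. It remains to treat $A_{1k}$ and $A_{2k}$ for $k\ge3$.

Let $c$ surround the triangle $x_1x_2x_k$. Its outer side has $N-3\ge2$ punctures, so $c$ is a curve. By (B3), the lift $s(T_c)$ commutes with $s(A_{12})$, $s(A_{1k})$ and $s(A_{2k})$. In particular it fixes $\xi$. If it fixes no other cusp, then $s(A_{1k})$ and $s(A_{2k})$ fix $\xi$, as required.

Otherwise, by Lemma~\ref{fix}(2), the fixed cusps of $s(T_c)$ are those of a region $R$ of $c$ with $w_R(s(T_c))=1$. This region contains $\xi$, so it lies over the outer side of $c$. The three lifts permute the fixed cusps of $s(T_c)$, so they preserve $R$. Put
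\[
w_{ij}=w_R(s(A_{ij}))\in\pi_R\qquad\text{for } ij=12,\ 1k,\ 2k.
\]
By (B3), the product of these three elements in a suitable order is $1$.

Each $w_{ij}$ is trivial or parabolic. To see this, let $R'\supset R$ be the region of $a_{ij}$ containing $R$. It lies over the large side of $a_{ij}$, and $w_{R'}(s(A_{ij}))=w_{ij}\in\pi_{R'}$ by uniqueness. So $w_{ij}$ fixes a line or a cusp of $R'$, by Lemma~\ref{basic}(2). If $w_{ij}$ were hyperbolic, its invariant geodesic would thus lie over $a_{ij}$. But that geodesic lies in the closure of $R$, which misses the preimage of $a_{ij}$.

Finally, $\pi_R$ is a free product of cusp stabilizers, and each $w_{ij}$ fixes a vertex of the Bass--Serre tree of this free product. By (T2), all three lie in one vertex stabilizer. The element $w_{12}$ fixes $\xi$, and it is nontrivial because $s(A_{12})$ fixes no other cusp. So this vertex stabilizer is the stabilizer of $\xi$. Hence $s(A_{1k})$ and $s(A_{2k})$ fix $\xi$, and Theorem~\ref{alg} is proved. \qed

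\section{The case when $S$ is the 2-sphere and $n=2$}

This case is classical.

\begin{proof}[\bf\boldmath Proof of Theorem \ref{main}(2) for $n=2$]
A section assigns to each pair $(x,-x)$ a point $x_0\ne\pm x$ of $S^2\subset\R^3$. The orthogonal projection of $x_0$ to $x^\perp$ is then a nowhere zero tangent vector field on $S^2$, which does not exist.
\end{proof}

\section{The case when $S$ is closed of genus $g>1$}

Let $X=\PConf_n(S_g)$, let $p_j:X\to S_g$ be the $j$th coordinate, and let $H=H^1(S_g;\Z)$. We begin with a standard computation.

\begin{lem}\label{h1}
We have $H^1(X;\Z)=\bigoplus_{j=1}^n p_j^*H$.
\end{lem}

\begin{proof}
By general position, $H_1(X;\Z)\to H_1(S_g^n;\Z)$ is onto, and its kernel is generated by one meridian for each diagonal $\{x_i=x_j\}$. Let $x_i$ and $x_j$ run independently over two simple loops that cross once, and keep the other points fixed away from these loops. The resulting torus meets $\{x_i=x_j\}$ once, transversally, and meets no other diagonal. So the meridian bounds in $X$. Hence $H_1(X;\Z)\cong H_1(S_g^n;\Z)$, and we dualize.
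\end{proof}

We will restrict the new point to sections of $p_i$ built from retractions onto circles. These sections are not new; to our knowledge they go back to \cite{GG}.

\begin{proof}[\bf\boldmath Proof of Theorem \ref{main}(3)]
A section gives a map $h:X\to S_g$ with $h(x_1,\dots,x_n)\ne x_i$ for all $i$. By Lemma~\ref{h1}, there are endomorphisms $L_j$ of $H$ with $h^*u=\sum_jp_j^*(L_ju)$. Put $M_i=\sum_{j\ne i}L_j$.

\para{Maps without fixed points}
Fix $i$, a primitive class $c\in H_1(S_g;\Z)$, and a class $\phi\in H$ with $\phi(c)=1$. Represent $c$ by an embedded circle $C\cong\R/\Z$, and represent $\phi$ by a map $r:S_g\to C$. The restriction of $r$ to $C$ has degree one, so after a homotopy it is the identity. Define $t:S_g\to X$ by letting the $i$th coordinate of $t(x)$ be $x$ and the others be
\[
r(x)+\tfrac1n,\ \dots,\ r(x)+\tfrac{n-1}{n}.
\]
These $n$ points are distinct, because $r(x)=x$ whenever $x\in C$. The map $F=h\circ t:S_g\to S_g$ has no fixed point, and it acts on $H$ by
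\begin{equation}\label{Fstar}
F^*u=L_iu+(M_iu)(c)\,\phi.
\end{equation}
The Lefschetz fixed point theorem gives
\begin{equation}\label{lef}
1-\operatorname{tr}L_i-(M_i\phi)(c)+\deg F=0.
\end{equation}

\para{The $L_i$ are scalars}
The subgroup $\{u\in H:(M_iu)(c)=0\}$ has rank at least $2g-1>g$, so it contains classes $u,v$ with $u\smile v\ne0$. For these, \eqref{Fstar} gives $(\deg F)\,u\smile v=L_iu\smile L_iv$. Thus, for fixed $i$ and $c$, the degree of $F$ does not depend on $\phi$. By \eqref{lef}, neither does $(M_i\phi)(c)$. Replacing $\phi$ by $\phi+\psi$, we find that $(M_i\psi)(c)=0$ whenever $\psi(c)=0$. So every primitive $c$ is an eigenvector of the transpose of $M_i$, and $M_i$ is an integer scalar $\mu_i$. Since $\sum_iM_i=(n-1)\sum_jL_j$ and $n>1$, the sum $\sum_jL_j$ is a scalar too. Hence each $L_i$ is an integer scalar $\lambda_i$, and $\mu_i=\sum_{j\ne i}\lambda_j$.

\para{The contradiction}
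Take a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$. Let $\phi=a_1$, and let $c$ be the corresponding vector of the dual basis. By \eqref{Fstar}, the map $F^*$ multiplies $a_1$ by $\lambda_i+\mu_i$ and the other basis vectors by $\lambda_i$. Computing the degree on $a_1\smile b_1$ and on $a_2\smile b_2$ gives $\deg F=\lambda_i(\lambda_i+\mu_i)=\lambda_i^2$. Together with \eqref{lef}, this says
\[
\lambda_i\mu_i=0\qquad\text{and}\qquad 1-2g\lambda_i-\mu_i+\lambda_i^2=0.
\]
If $\lambda_i\neq0$, then $\mu_i=0$ and $\lambda_i(2g-\lambda_i)=1$, which has no integer solution for $g>1$. So $\lambda_i=0$ and $\mu_i=1$ for every $i$. This contradicts $\mu_i=\sum_{j\ne i}\lambda_j$.
\end{proof}

\section{A further question}

Steps 3 and 4 of the proof of Theorem~\ref{alg} use relations among Dehn twists that do not hold among their powers. Our argument therefore does not settle the following.

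\begin{que}
Let $N\geq5$ and let $\Gamma$ have finite index in $G$. Must a homomorphism $\Gamma\to\Aut(\pi)$ that sends each element to one of its lifts fix a cusp?
\end{que}

\end{document}
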